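\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ar}{\rightarrow}
\newcommand{\all}{\forall}
\newcommand{\ret}{\lhd}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\mt}{\mathtt}
\newcommand{\mi}{\mathit}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathrm{F}}
\newcommand{\Fo}{\mathrm{F}_\omega}
\newcommand{\tN}{\mt{N}}
\newcommand{\tree}{\mt{o}}
\newcommand{\err}{\mi{err}}
\newcommand{\inn}{\mi{in}}
\newcommand{\out}{\mi{out}}
\newcommand{\num}[1]{\ulcorner #1\urcorner}

\newenvironment{proof}{{\em Proof. }}{\hfill$\square$\medskip}

\newcounter{counter}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[counter]{Definition}
  \newtheorem{lem}[counter]{Lemma}
  \newtheorem{thm}[counter]{Theorem}
}

\begin{document}

\begin{frontmatter}

\title{Universal Data Types}
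\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Blanqui, Jouannaud and Okada (``Inductive Data Type Systems'', TCS
  272, 2002) obtain a terminating combination of $\lambda$-calculus
  and rewriting by admitting strictly positive types only. Some
  restriction is unavoidable, since no terminating calculus has a type
  of which all its types are retracts. We study how close to such a
  type one can get, the retraction law being required to hold by
  conversion. For signatures in which every type can store a binary
  tree, we show that some type has all simple types as retracts
  exactly when the signature is not strictly positive. We then show
  that System F has such a type too and, given an error constant, that
  all closed types of System F are retracts of a single type of
  $\Fo$, with one quantifier of higher kind. It follows that this
  quantifier cannot be eliminated and that, up to retraction, the
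  quantifier depth hierarchy of System F does not collapse.
\end{abstract}

\end{frontmatter}


\section{Introduction}

A type is universal for a class of types if each of them can be stored
in it and recovered unchanged. We ask here which classes can have a
universal type in a calculus whose programs all terminate.

The notion comes from domain theory, where Scott described data types
as retracts of one lattice \cite{scott76}. Longley showed how much of
the theory of higher-type computation can be organized around
universal types \cite{longley03}. In programming languages, they
underlie dynamic typing \cite{abadi91} and embedded interpreters
\cite{benton05}. In all these settings, the universal type contains
its own function space and therefore yields general recursion. Type
theory excludes such types by a positivity condition, whose role for
termination was established by Mendler \cite{mendler91}. The General
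Schema of Blanqui, Jouannaud and Okada \cite{bjo02} was designed for
the smaller class of strictly positive types, the other positive types
and the polymorphic ones being left for later work. Termination alone
does not tell these classes apart. We will see that universality does.

Definable retractions have mostly been studied in the simply-typed
$\lambda$-calculus, where a retract of a type cannot have a larger
order than that type. Regnier and Urzyczyn \cite{regnier02}, whose
work is the closest to ours, gave an example showing that this fails
in System F. Polymorphic embeddings had been introduced by Sp{\l}awski
and Urzyczyn \cite{splawski99} in order to discuss the representation
of recursive types. In another direction, Pfenning and Lee
\cite{pfenning91} represented the programs of System F in a calculus
with higher kinds, and Brown and Palsberg \cite{brown16} those of
$\Fo$ in $\Fo$ itself. There, the type of a representation depends on
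the type of the program, and quotation is an operation on syntax. We
want a single type, and encoding functions which are terms of the
calculus. Finally, Devriese, Patrignani and Piessens \cite{devriese18}
showed that parametricity rules out a universal type whose encoding
functions are polymorphic in the encoded type. Ours are defined by
induction on that type.

We prove that every closed type of System F is a retract of one fixed
type of $\Fo$, provided that the terms may mention an error constant.
The same construction gives a type of System F, of order $5$, of which
simple types of all orders are retracts. For inductive data type
systems, we prove that a universal type for the simple types exists if
and only if strict positivity fails. Combined with normalization,
these positive results yield separation results for polymorphic types.

Most ingredients of the proofs are classical. We lift retractions
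through type constructors as in \cite{smyth82}, and use the reduction
of finite types to pure types \cite{troelstra73}. The polymorphic
universal type is an abstract data type \cite{mitchell88} whose
interface describes a $\lambda$-calculus, in the style of
\cite{carette09}. Decoding uses the reification and reflection
functions of normalization by evaluation \cite{berger91,danvy96}. The
point specific to System F is that all the type variables in scope can
be merged into one, so that a finite interface handles any number of
nested quantifiers.

These results fall short of the question which prompted them, namely
whether the calculus with a type of all types has a fixed-point
combinator \cite{meyer86,coquand94,geuvers25}. A type universal for a
class that contains its own function space would provide fixed points.
Each of our universal types lies outside the class for which it is
universal, and that question is not settled here.

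Section~\ref{sec-language} presents the calculi and the basic facts
about retractions. Section~\ref{sec-universal} proves the two main
theorems. Their consequences are drawn in
Section~\ref{sec-applications}, and Section~\ref{sec-conclusion} lists
what remains open.


\section{Calculi and Retractions}
\label{sec-language}

We work with two families of calculi, one with inductive types and one
with polymorphic types. In both, $=$ denotes conversion. Familiarity
with System F and $\Fo$ \cite{girard72,gallier90} is assumed.


\subsection{The languages}

\subsubsection{Inductive types}

\begin{defn}[Signatures]
  A {\em signature} is a finite set $\cI$ of {\em inductive types},
  each $s \in \cI$ having finitely many {\em constructors} $C : a_1
  \ar \ldots \ar a_n \ar s$. The {\em argument types} $a_i$ are built
  from $\cI$ with $\ar$. We say that $s$ {\em uses} $t$ if $t$ occurs
  in an argument type of a constructor of $s$. Two inductive types are
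  {\em equivalent} if each can be reached from the other by a possibly
  empty chain of uses.
\end{defn}

\begin{defn}[Positivity]
  The {\em level} of an occurrence in a type is the number of arrows
  which have this occurrence in their left-hand side. Consider, for
  every $s \in \cI$, the occurrences of the types equivalent to $s$ in
  the argument types of the constructors of $s$. The signature is {\em
    positive} if all of them have an even level, and {\em strictly
    positive} if all of them have level $0$.
\end{defn}

For mutually inductive types, this usual notion of strict positivity
is slightly stronger than the one of \cite{bjo02}, which allows
another type of the same class to occur at level $2$.

The calculus $\lambda_\cI$ is the simply-typed $\lambda$-calculus over
$\cI$, with the constructors and with case analysis at all types. If
$C_1, \ldots, C_m$ are the constructors of $s$, its rules are $\beta$,
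$\eta$ and
\[
  \mi{case}(C_i~\vec{x}, f_1, \ldots, f_m) ~\ar~ f_i~\vec{x}.
\]

\noindent
{\bf Assumption 1:} The signature contains a type $\tree$ whose
constructors are $\mi{leaf} : \tree$ and $\mi{node} : \tree \ar \tree
\ar \tree$. Every other inductive type $s$ has a constructor of type
$\tree \ar s$.

\medskip

Every type $a$ then has a closed inhabitant, and we fix one, $d_a$.
The {\em simple types} are the types built from $\tree$ alone. We
write $\neg a$ for $a \ar \tree$. The types $\neg^n \tree$ are called
{\em pure}.

For example, the first declaration below is strictly positive, while
the second is only positive:
\begin{itemize}
\item $\mt{ord} = \mi{base} : \tree \ar \mt{ord} ~|~
  \mi{lim} : (\tree \ar \mt{ord}) \ar \mt{ord}$
\item $\mt{cont} = \mi{stop} : \tree \ar \mt{cont} ~|~
  \mi{call} : \neg\neg\,\mt{cont} \ar \mt{cont}$
\end{itemize}


\subsubsection{Polymorphic types}

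Systems $\sF$ and $\Fo$ are taken in Church style, with $\beta$ and
$\eta$ for both term and type abstractions. The kind of types is $*$.
Reduction in $\Fo$ is strongly normalizing and confluent on well-typed
terms \cite{girard72,gallier90,geuvers92}.

\medskip

\noindent
{\bf Assumption 2:} Unless a calculus is said to be {\em pure}, it has
a constant $\err : \all X.X$, with no reduction rule.

\medskip

This constant behaves as a free variable, so that normalization and
confluence are unaffected. We will see in
Subsection~\ref{subsec-pure} what our results mean without it.

Finite sums are encoded by
\[
  A_1 + \ldots + A_n ~=~
  \all Z.\,(A_1 \ar Z) \ar \ldots \ar (A_n \ar Z) \ar Z.
\]
They come with injections $\inn_i$ and with a case analysis which
computes on terms of the form $\inn_i~x$. The projection $\out_i$ onto
$A_i$ is the identity in the $i$-th case and returns $\err~A_i$ in the
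other ones. Hence $\out_i~(\inn_i~x) = x$.

Let $\tN = \all X.\,(X \ar X) \ar X \ar X$ be the type of Church
numerals. Given terms $u_0, \ldots, u_{n-1}$ of a type $B$, some term
of type $\tN \ar B$ maps the $i$-th numeral to $u_i$ for every $i <
n$. Indeed, it suffices to iterate a cyclic shift on the Church tuple
of the $u_i$, and to take the first component. We call such a term a
{\em table}.


\subsection{Retractions}

\begin{defn}[Retracts and universal types]
  A type $A$ is a {\em retract} of a type $B$, written $A \ret B$, if
  there are terms $e : A \ar B$ and $p : B \ar A$, without free term
  variables, such that $p~(e~x) = x$ for a variable $x$. A type is
  {\em universal} for a class of types if every type of the class is a
  retract of it.
\end{defn}

Since $x$ is a variable, the law holds for all terms, open or closed.
The terms $e$ and $p$ may have free type variables, and $\ret$ is
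stable under substitution of types. For example, $A_i \ret A_1 +
\ldots + A_n$.

\begin{lem}[Monotonicity]
\label{lem-mono}
\hfill
\begin{enumerate}
\item The relation $\ret$ is reflexive and transitive.
\item If $A \ret A'$ and $B \ret B'$ then $(A \ar B) \ret (A' \ar B')$.
\item If $A \ret A'$ then $\all X.A \ret \all X.A'$.
\item If $C$ is a type of $\sF$ and $A_i \ret B_i$ for each $i$, then
  $C\{\vec{X} \mapsto \vec{A}\} \ret C\{\vec{X} \mapsto \vec{B}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
  (1) is obtained with identities and composition. For (2), take
  \[
    e~f = \lambda x.\,e_B~(f~(p_A~x))
    \qquad\text{and}\qquad
    p~g = \lambda x.\,p_B~(g~(e_A~x)).
  \]
  Then $p~(e~f) = \lambda x.\,f~x = f$. For (3), take $e~f = \Lambda
  X.\,e_A~(f~X)$ and $p~g = \Lambda X.\,p_A~(g~X)$. Finally, (4)
  follows from (1), (2) and (3) by induction on $C$.
\end{proof}

Note that $\ret$ is monotone in {\em both} arguments of the arrow. In
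particular, $\neg$ is monotone. The next lemma is the usual diagonal
argument, and is the source of our separation results for polymorphic
types.

\begin{lem}[Normalization barrier]
\label{lem-barrier}
In a confluent and normalizing calculus among the above, no type $A$
satisfies $(A \ar A) \ret A$.
\end{lem}

\begin{proof}
  Let $(e,p)$ be such a retraction and $g$ be a variable of type $A
  \ar A$. Put $w = \lambda x.\,g~(p~x~x)$ and $m = w~(e~w)$. Then $m =
  g~(p~(e~w)~(e~w)) = g~m$. If $n$ is the normal form of $m$, then
  $g~n$ is also normal. By confluence, $n$ and $g~n$ coincide, which
  is impossible since $g$ occurs once more in the latter.
\end{proof}


\section{Universality}
\label{sec-universal}

We first treat inductive types, for which the constructors provide the
retractions. We then turn to System F. There, no recursive type is
available, and its role is played by an abstract type constructor.


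\subsection{Universality and strict positivity}

\begin{lem}[Reduction to pure types]
\label{lem-pure}
In $\lambda_\cI$:
\begin{enumerate}
\item Every argument type of a constructor of $s$ is a retract of $s$.
\item For all types $a$ and $b$, $b \ret (a \ar b)$ and $\tree \ret
  a$.
\item If $m \le n$ then $\neg^m \tree \ret \neg^n \tree$.
\item Every simple type is a retract of a pure type.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{description}
\item[(1)] Let $e~x$ be the constructor applied to $x$ at the chosen
  place and to default terms elsewhere. Let $p$ select this argument
  by case analysis, and return a default term on the other
  constructors.

\item[(2)] For the first claim, take $e~y = \lambda x.\,y$ and $p~f =
  f~d_a$. The second one holds for inductive types by (1) and
  Assumption 1. It extends to arrow types by the first claim.

\item[(3)] By (2), $\tree \ret \neg \tree$. Since $\neg$ is monotone,
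  $\neg^n \tree \ret \neg^{n+1} \tree$ for all $n$.

\item[(4)] Every pure type $q$ has a pairing $\langle \cdot, \cdot
  \rangle$ with projections $\pi_1, \pi_2 : q \ar q$ such that $\pi_i
  \langle x_1, x_2 \rangle = x_i$. For $q = \tree$, use $\mi{node}$
  and case analysis. Otherwise, put $\langle f, g \rangle = \lambda
  z.\,\langle f~z, g~z \rangle$ and $\pi_i~h = \lambda
  z.\,\pi_i~(h~z)$. It follows that $(q \ar \neg q) \ret \neg q$, with
  \[
    e~f = \lambda z.\,f~(\pi_1~z)~(\pi_2~z)
    \qquad\text{and}\qquad
    p~g = \lambda x y.\,g~\langle x, y \rangle.
  \]
  We conclude by induction on the simple type. The case of $\tree$ is
  trivial. For $a \ar b$, the induction hypothesis and (3) give a pure
  type $q$ such that $a \ret q$ and $b \ret \neg q$. Then $(a \ar b)
  \ret (q \ar \neg q) \ret \neg q$.
\end{description}
\end{proof}

\begin{lem}[Occurrences]
\label{lem-occ}
If an inductive type $t$ occurs at level $k$ in a type $a$, then
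$\neg^k t \ret a$.
\end{lem}

\begin{proof}
  By induction on $a$, the case $a = t$ being trivial. Let $a = a_1
  \ar a_2$. If the occurrence is in $a_2$, then $\neg^k t \ret a_2
  \ret a$ by Lemma~\ref{lem-pure}.2. Otherwise, it has level $k-1$ in
  $a_1$, hence $\neg^{k-1} t \ret a_1$. Since $\tree \ret a_2$,
  Lemma~\ref{lem-mono}.2 gives $\neg^k t \ret a$.
\end{proof}

\begin{thm}[Characterization of strict positivity]
\label{th-positive}
Under Assumption 1, $\lambda_\cI$ has a type which is universal for
the simple types if and only if $\cI$ is not strictly positive.
\end{thm}

\begin{proof}
  Suppose that $\cI$ is not strictly positive. Then there is a cycle
  $s = s_0, s_1, \ldots, s_m = s$ in which each $s_{i+1}$ occurs at
  some level $k_i$ in an argument type of a constructor of $s_i$, with
  $k_0 \ge 1$. By Lemmas~\ref{lem-occ} and \ref{lem-pure}.1,
  $\neg^{k_i} s_{i+1} \ret s_i$. By monotonicity, $\neg^k s \ret s$
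  where $k = k_0 + \ldots + k_{m-1} \ge 1$. Hence, for every $n$,
  \[
    \neg^{nk} \tree ~\ret~ \neg^{nk} s ~\ret~ s.
  \]
  By Lemma~\ref{lem-pure}.3 and \ref{lem-pure}.4, $s$ is universal for
  the simple types.

  Conversely, suppose that $\cI$ is strictly positive. Interpret arrow
  types by full function spaces, and each class of equivalent
  inductive types by the usual sets of well-founded trees, the classes
  being treated in the order of their dependencies. This is a model of
  $\lambda_\cI$. We claim that every type is interpreted by a set of
  cardinality at most $\beth_n$ for some finite $n$.

  This property is preserved by function spaces, so it suffices to
  check it for a class of inductive types, assuming it for the earlier
  classes. An argument type of a constructor of the class either
  involves earlier types only, or has the form $b_1 \ar \ldots \ar b_l
  \ar t$ with $t$ in the class and the $b_j$ built from earlier types.
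  Let $\kappa = \beth_n$ bound the interpretations of the finitely
  many types of the first kind and of the $b_j$. A node of a tree is
  labelled by a constructor and its non-recursive arguments. An edge
  is labelled by an argument position and a tuple of elements of the
  $b_j$. There are at most $\kappa$ labels of each sort, and a tree is
  determined by a partial map from finite sequences of edge labels to
  node labels. So there are at most $\kappa^\kappa = \beth_{n+1}$
  trees, which proves the claim.

  Now, $\tree$ is interpreted by an infinite set, hence $\neg^n \tree$
  by a set of cardinality at least $\beth_n$. Since a retraction is
  interpreted by an injection, no type has all the pure types as
  retracts.
\end{proof}

The second half of the proof remains valid if recursors, or any other
rules valid in the set-theoretic model, are added to the calculus. The
first half needs no recursion at all. For example, all simple types
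are retracts of $\mt{cont}$, although its declaration is positive. By
Lemma~\ref{lem-barrier}, $\mt{cont} \ar \mt{cont}$ is not one of its
retracts.


\subsection{Shapes of polymorphic types}

A type of System F may have arbitrarily many variables in scope,
whereas a fixed type can mention only boundedly many. We therefore
start by reducing the number of free variables to one.

\begin{defn}[Shapes]
  Let $T$ be a fixed type variable. A {\em shape} is a type of $\sF$
  with no free variable other than $T$. We write $S(A)$ for $S\{T
  \mapsto A\}$. The {\em components} of a shape are defined as
  follows:
\begin{itemize}
\item $T$ has no component,
\item the components of $S_1 \ar S_2$ are $S_1$ and $S_2$,
\item the only component of $\all Y.C$ is $C^\circ = C\{Y \mapsto
  T\}$.
\end{itemize}
  A set of shapes is {\em saturated} if it is finite, contains $T$,
  and contains the components of its members.
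\end{defn}

The components of a shape are smaller than it, so every shape belongs
to a saturated set. For example, the least saturated set containing
$\all Y.\,Y \ar Y$ has two other members, $T \ar T$ and $T$.

Passing from $C$ to $C^\circ$ forgets the difference between $T$ and
$Y$. This difference can be stored in the argument of $C^\circ$.

\begin{lem}[Merging of variables]
\label{lem-merge}
For every shape $\all Y.C$, there are terms
\[
  e_C : C \ar C^\circ(T+Y)
  \qquad\text{and}\qquad
  p_C : C^\circ(T+Y) \ar C,
\]
with no free variables other than $T$ and $Y$, such that $p_C~(e_C~x)
= x$.
\end{lem}

\begin{proof}
  We have $C^\circ(T+Y) = C\{T \mapsto T+Y,\, Y \mapsto T+Y\}$. Since
  both $T$ and $Y$ are retracts of $T+Y$, Lemma~\ref{lem-mono}.4
  applies.
\end{proof}


\subsection{A universal type for System F}

An element of the universal type is a value of an abstract type $O~T$,
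together with six operations to take it apart.

\begin{defn}[Interface]
\label{def-interface}
Let $O$ be a variable of kind $* \ar *$. The {\em interface} of $O$ is
the list of declarations
\[
\begin{array}{lcl}
\mi{inj}  & : & \all X.\; X \ar O~X\\
\mi{prj}  & : & \all X.\; O~X \ar X\\
\mi{app}  & : & \all X.\; O~X \ar O~X \ar O~X\\
\mi{lam}  & : & \tN \ar \all X.\; (O~X \ar O~X) \ar O~X\\
\mi{inst} & : & \all X.\; O~X \ar \all Y.\, O~(X+Y)\\
\mi{gen}  & : & \tN \ar \all X.\; (\all Y.\, O~(X+Y)) \ar O~X.
\end{array}
\]
Writing $I_1, \ldots, I_6$ for these six types, we put
\[
  \mt{U}(T) ~=~ \all Z.\,
  \bigl(\all O : * \ar *.\; I_1 \ar \ldots \ar I_6 \ar O~T \ar Z\bigr)
  \ar Z.
\]
\end{defn}

In the rest of this subsection, we fix a saturated set $\cS$, and
distinct numerals $\num{S}$ for its members $S$. We first describe the
decoding side, which knows nothing of $O$ but its interface.

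\begin{defn}[Reification and reflection]
\label{def-reify}
For $S \in \cS$, the terms
\[
  \dn_S : \all T.\; S \ar O~T
  \qquad\text{and}\qquad
  \up_S : \all T.\; O~T \ar S,
\]
whose free variables are $O$ and those of its interface, are
inductively defined as follows:
\begin{itemize}
\item if $S = T$ then $\dn_S = \mi{inj}$ and $\up_S = \mi{prj}$,
\item if $S = S_1 \ar S_2$ then
\[
\begin{array}{lcl}
\dn_S~T~f & = & \mi{lam}~\num{S}~T~
   \bigl(\lambda v.\; \dn_{S_2}~T~(f~(\up_{S_1}~T~v))\bigr)\\[1mm]
\up_S~T~v & = & \lambda x.\;
   \up_{S_2}~T~\bigl(\mi{app}~T~v~(\dn_{S_1}~T~x)\bigr),
\end{array}
\]
\item if $S = \all Y.C$ then
\[
\begin{array}{lcl}
\dn_S~T~g & = & \mi{gen}~\num{S}~T~
   \bigl(\Lambda Y.\; \dn_{C^\circ}~(T+Y)~(e_C~(g~Y))\bigr)\\[1mm]
\up_S~T~v & = & \Lambda Y.\;
   p_C~\bigl(\up_{C^\circ}~(T+Y)~(\mi{inst}~T~v~Y)\bigr).
\end{array}
\]
\end{itemize}
\end{defn}

The encoding side chooses $O$. The interface suggests a recursive and
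non-positive type, but a finite sum is enough, since only the shapes
of $\cS$ will ever be met.

\begin{defn}[Standard instance]
\label{def-standard}
Let $O_\cS = \lambda T.\, \sum_{S \in \cS} S$. We write
\[
  \inn_S : \all T.\; S \ar O_\cS~T
  \qquad\text{and}\qquad
  \out_S : \all T.\; O_\cS~T \ar S
\]
for its injections and projections. The {\em standard instance} is the
substitution $\theta$ which maps $O$ to $O_\cS$, and the variables of
the interface to closed terms satisfying the following equations.
First, $\mi{inj}\,\theta = \inn_T$ and $\mi{prj}\,\theta = \out_T$.
Second, for $S = S_1 \ar S_2$ in $\cS$,
\[
\begin{array}{lcl}
\mi{app}\,\theta~T~(\inn_S~T~f)~w & = &
   \inn_{S_2}~T~(f~(\out_{S_1}~T~w))\\[1mm]
\mi{lam}\,\theta~\num{S}~T~h & = &
   \inn_S~T~\bigl(\lambda x.\; \out_{S_2}~T~(h~(\inn_{S_1}~T~x))\bigr).
\end{array}
\]
Third, for $S = \all Y.C$ in $\cS$,
\[
\begin{array}{lcl}
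\mi{inst}\,\theta~T~(\inn_S~T~g)~Y & = &
   \inn_{C^\circ}~(T+Y)~(e_C~(g~Y))\\[1mm]
\mi{gen}\,\theta~\num{S}~T~h & = &
   \inn_S~T~\bigl(\Lambda Y.\; p_C~(\out_{C^\circ}~(T+Y)~(h~Y))\bigr).
\end{array}
\]
\end{defn}

Such terms exist. Those for $\mi{app}$ and $\mi{inst}$ are case
analyses over $O_\cS~T$, and those for $\mi{lam}$ and $\mi{gen}$ are
tables. The cases and entries which are not prescribed are filled with
$\err$. No definition is recursive.

\begin{lem}[Main lemma]
\label{lem-main}
For every $S \in \cS$ and every variable $x$ of type $S$:
\begin{enumerate}
\item $\dn_S\theta~T~x ~=~ \inn_S~T~x$,
\item $\up_S\theta~T~(\inn_S~T~x) ~=~ x$.
\end{enumerate}
\end{lem}

\begin{proof}
  Both statements are proved together by induction on $S$. As $T$ and
  $x$ are variables, the induction hypothesis may be used with any
  type for $T$ and any term for $x$. We omit $\theta$, and the type
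  argument when it is $T$.

\begin{description}
\item[$S = T$:] (1) holds by definition, and (2) reads
  $\out_T~(\inn_T~x) = x$.

\item[$S = S_1 \ar S_2$:] Using the equation for $\mi{lam}$, then (2)
  for $S_1$ and (1) for $S_2$,
\begin{align*}
\dn_S~x
 &= \inn_S~\bigl(\lambda y.\;
    \out_{S_2}~(\dn_{S_2}~(x~(\up_{S_1}~(\inn_{S_1}~y))))\bigr)\\
 &= \inn_S~\bigl(\lambda y.\; \out_{S_2}~(\inn_{S_2}~(x~y))\bigr)
  ~=~ \inn_S~x.
\end{align*}
  Using (1) for $S_1$, the equation for $\mi{app}$, then (2) for
  $S_2$,
\begin{align*}
\up_S~(\inn_S~x)
 &= \lambda y.\;
    \up_{S_2}~\bigl(\mi{app}~(\inn_S~x)~(\inn_{S_1}~y)\bigr)\\
 &= \lambda y.\; \up_{S_2}~(\inn_{S_2}~(x~y))
  ~=~ \lambda y.\; x~y ~=~ x.
\end{align*}

\item[$S = \all Y.C$:] Let $T' = T+Y$. Using the equation for
  $\mi{gen}$, (1) for $C^\circ$ at type $T'$, then
  Lemma~\ref{lem-merge},
\begin{align*}
\dn_S~x
 &= \inn_S~\bigl(\Lambda Y.\;
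    p_C~(\out_{C^\circ}~T'~(\dn_{C^\circ}~T'~(e_C~(x~Y))))\bigr)\\
 &= \inn_S~\bigl(\Lambda Y.\; p_C~(e_C~(x~Y))\bigr)
  ~=~ \inn_S~x.
\end{align*}
  Using the equation for $\mi{inst}$, (2) for $C^\circ$ at type $T'$,
  then Lemma~\ref{lem-merge},
\begin{align*}
\up_S~(\inn_S~x)
 &= \Lambda Y.\;
    p_C~\bigl(\up_{C^\circ}~T'~(\inn_{C^\circ}~T'~(e_C~(x~Y)))\bigr)\\
 &= \Lambda Y.\; p_C~(e_C~(x~Y))
  ~=~ \Lambda Y.\; x~Y ~=~ x.
\end{align*}
\end{description}
\end{proof}

\begin{thm}[Universal type for System F]
\label{th-universal}
Under Assumption 2, every type $A$ of $\sF$ with free variables among
$X_1, \ldots, X_n$ is, in $\Fo$, a retract of $\mt{U}(X_1 + \ldots +
X_n)$. Moreover, the closed type $\mt{U}(\tN)$ is universal for the
closed types of $\sF$.
\end{thm}

\begin{proof}
  Let $S$ be a shape and $\cS$ be a saturated set containing it. Write
  $\vec{c}$ for the six variables of the interface, and put
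\[
\begin{array}{lcl}
e & = & \lambda x : S.\; \Lambda Z.\, \lambda k.\;
        k~O_\cS~(\vec{c}\,\theta)~(\inn_S~T~x)\\[1mm]
p & = & \lambda u : \mt{U}(T).\;
        u~S~(\Lambda O.\, \lambda \vec{c}.\, \lambda v.\; \up_S~T~v).
\end{array}
\]
  The term $p$ is well typed because $O$ does not occur in $S$. By
  $\beta$-reduction and Lemma~\ref{lem-main}.2, $p~(e~x) =
  \up_S\theta~T~(\inn_S~T~x) = x$. Hence $S \ret \mt{U}(T)$.

  A closed type is a shape, and substituting $\tN$ for $T$ gives the
  second claim. For the first one, let $S$ be obtained from $A$ by
  replacing each $X_i$ by $T$, and let $B = X_1 + \ldots + X_n$. By
  Lemma~\ref{lem-mono}.4, $A \ret S(B) \ret \mt{U}(B)$.
\end{proof}


\section{Examples and Extensions}
\label{sec-applications}

We now specialize the construction, combine it with
Lemma~\ref{lem-barrier}, and explain where it stops.


\subsection{Simple types in System F}

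When $S$ has no quantifier, $\mi{inst}$ and $\mi{gen}$ are not used,
and $O$ is applied to $T$ only. We can then replace $O~T$ by a type
variable $V$, which gives the following type of $\sF$:
\[
\begin{array}{l}
\mt{U}_0(T) ~=~ \all Z.\, \bigl(\all V.\; (T \ar V) \ar (V \ar T) \ar
   (V \ar V \ar V)\\
\hspace{3.6cm} \ar (\tN \ar (V \ar V) \ar V) \ar V \ar Z\bigr) \ar Z.
\end{array}
\]

\begin{thm}[Universal type for the simple types]
\label{th-simple}
Every shape $S$ without quantifiers is, in $\sF$, a retract of
$\mt{U}_0(T)$. In pure $\sF$, $S(\tN) \ret \mt{U}_0(\tN)$ and $(T \ar
S) \ret (T \ar \mt{U}_0(T))$.
\end{thm}

\begin{proof}
  Take for $\cS$ the least saturated set containing $S$, whose members
  have no quantifier. In Definitions~\ref{def-reify} and
  \ref{def-standard}, drop $\mi{inst}$, $\mi{gen}$ and the
  abstractions over $T$, write $V$ for $O~T$, and instantiate $V$ by
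  $\sum_{S' \in \cS} S'$. The first two cases of Lemma~\ref{lem-main}
  and the proof of $S \ret \mt{U}(T)$ are unchanged, and all the terms
  belong to $\sF$.

  The constant $\err$ is now used only at the types of $\cS$, at their
  sum, and at function types into this sum. Each of these types has an
  inhabitant built from a term $d : T$, which can be used instead. For
  the second claim, substitute $\tN$ for $T$ and a numeral for $d$.
  For the third one, let $d$ be a variable and take $\lambda f.\lambda
  d.\, e~(f~d)$ and $\lambda g.\lambda d.\, p~(g~d)$.
\end{proof}

Define the order of a type by $\mi{ord}(X) = 0$, $\mi{ord}(A \ar B) =
\max(1 + \mi{ord}(A), \mi{ord}(B))$ and $\mi{ord}(\all X.A) =
\mi{ord}(A)$. The type $T \ar \mt{U}_0(T)$ has order $5$, and has
retracts of arbitrarily large order in pure $\sF$. Thus the failure of
monotonicity found in \cite{regnier02} is unbounded: no function of
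the order of a type bounds the order of its retracts.


\subsection{Quantifier depth and higher kinds}

Quantifiers behave differently. The {\em depth} of a type is the
largest number of quantifiers met along a branch of it. We define
types of $\sF$ by
\[
  \mt{U}_{d+1}(T) ~=~ \mt{U}_0\bigl(T + \all Y.\, \mt{U}_d(T+Y)\bigr).
\]

\begin{thm}[Separation]
\label{th-separation}
\hfill
\begin{enumerate}
\item In $\sF$, $\mt{U}_d(\tN)$ is universal for the closed types of
  depth at most $d$.
\item $\mt{U}_d(\tN)$ is not a retract of any closed type of $\sF$ of
  depth at most $d$.
\item $\mt{U}(\tN)$ is not a retract of any closed type of $\sF$.
\end{enumerate}
Statements (2) and (3) hold even if the retractions are taken in $\Fo$
with $\err$.
\end{thm}

\begin{proof}
\begin{description}
\item[(1)] We prove by induction on $d$ that $S \ret \mt{U}_d(T)$ for
  every shape $S$ of depth at most $d$. The case $d = 0$ is
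  Theorem~\ref{th-simple}. Let $S$ have depth at most $d+1$, and let
  $B = T + \all Y.\,\mt{U}_d(T+Y)$. The type $S$ is built with arrows
  from $T$ and from shapes $\all Y.C$ where $C$ has depth at most $d$.
  By Lemma~\ref{lem-merge}, the induction hypothesis and
  Lemma~\ref{lem-mono}.3,
  \[
    \all Y.C ~\ret~ \all Y.\, C^\circ(T+Y) ~\ret~
    \all Y.\, \mt{U}_d(T+Y) ~\ret~ B.
  \]
  Also $T \ret B$. By Lemma~\ref{lem-mono}.2, $S \ret S_0(B)$ for a
  shape $S_0$ without quantifiers. By Theorem~\ref{th-simple}, $S_0(B)
  \ret \mt{U}_0(B) = \mt{U}_{d+1}(T)$.

\item[(2)] Suppose that $\mt{U}_d(\tN) \ret A$ with $A$ closed of
  depth at most $d$. The type $A \ar A$ has the same depth as $A$. By
  (1), $(A \ar A) \ret \mt{U}_d(\tN) \ret A$, which contradicts
  Lemma~\ref{lem-barrier}.

\item[(3)] The argument is the same, using Theorem~\ref{th-universal}.
\end{description}
\end{proof}


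\subsection{The pure calculi}
\label{subsec-pure}

Let $\bot = \all X.X$. If $A \ret B$ by terms $e$ and $p$, then $(\bot
\ar A) \ret (\bot \ar B)$ in the pure calculus. It suffices to regard
$\err$ as a variable and to take
\[
  \lambda f.\, \lambda \err.\; e~(f~\err)
  \qquad\text{and}\qquad
  \lambda g.\, \lambda \err.\; p~(g~\err).
\]
Hence, in pure $\Fo$, the single type $\bot \ar \mt{U}(\tN)$ is
universal for the types $\bot \ar A$, where $A$ ranges over the closed
types of $\sF$. Some such adjustment is needed, because $\bot$ and
$\tN$ cannot be retracts of the same closed type in a pure calculus.
The negative statements of Theorem~\ref{th-separation} apply to the
pure calculi as they stand.


\subsection{Dynamic typing}

Number the closed types of $\sF$, and let $\mt{Dyn}$ be the type of
Church pairs of an element of $\tN$ and an element of $\mt{U}(\tN)$. A
value $x$ of type $A$ is stored as the pair of the number of $A$ and
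of $e_A~x$, where $(e_A, p_A)$ is given by Theorem~\ref{th-universal}.
To read a pair at type $B$, compare its first component with the
number of $B$. If they agree, apply $p_B$ to the second component, and
otherwise return a given default value. Reading at type $A$ a value
stored at type $A$ then gives this value back, up to conversion.

This defines in $\Fo$ a dynamic type in the sense of \cite{abadi91},
for tags ranging over all closed types of $\sF$. It is shown in
\cite{abadi91} that general recursion appears once the dynamic type
may occur in its own tags. Here, $\mt{Dyn}$ is not a type of $\sF$,
and Lemma~\ref{lem-barrier} shows that the tag $\mt{Dyn} \ar \mt{Dyn}$
could not be added.


\subsection{A type of all types}

The calculus with $* : *$ and Girard's System U are not normalizing,
so Lemma~\ref{lem-barrier} does not apply to them. Its proof would
instead turn a retraction $(A \ar B) \ret A$ into a fixed point for
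every function of type $B \ar B$. The known paradoxes give only
looping combinators \cite{coquand94,coquand23}, and one may hope to do
better with an interface that describes its own type.

Our construction does not achieve this. The type $\mt{U}(T)$ binds a
variable $O$ of kind $* \ar *$, and its interface can transmit
variables of kind $*$ only. Moreover, Lemma~\ref{lem-merge} fails to
extend directly to types which contain $O$, since a retraction cannot
be lifted through an unknown type constructor.


\section{Conclusion}
\label{sec-conclusion}

We have established the following results.

\begin{enumerate}
\item Under Assumption 1, the strictly positive signatures are exactly
  those in which no type is universal for the simple types. This
  characterizes the class considered in \cite{bjo02} by what its types
  can store.

\item System F has a type which is universal for the simple types.
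  With an error constant, $\Fo$ has a type which is universal for the
  closed types of System F, and one quantifier of kind $* \ar *$ is
  enough for this.

\item Up to retraction, this quantifier cannot be removed, and the
  quantifier depth of the types of System F cannot be bounded.
\end{enumerate}

Three questions remain. The first is whether pure $\Fo$ has a type
which is universal for the inhabited closed types of System F. The
second is whether the types of $\Fo$ with kinds of bounded order have
a universal type in $\Fo$, which would extend
Theorem~\ref{th-separation} to all orders. The third, and the most
important, is whether a universal type can describe itself in the
presence of a type of all types.


\end{document}
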